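\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\begin{document}
\parskip 7pt

\begin{center}
{\Large\bf The exact moduli of the congruences for Andrews and Paule's partition diamonds with $(n+1)$ copies of $n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $PDN1(n)$ be Andrews and Paule's counting function for partition diamonds with $(n+1)$ copies of $n$. Du and Yao found five families of congruences for $PDN1(n)$ modulo powers of $5$ and $7$. We determine the greatest common divisor of the numbers $PDN1(An+B)$, $n\ge0$, whenever $A$ is a power of any prime and $B$ is arbitrary, and whenever $A$ is arbitrary and $24B\equiv1\pmod A$. It follows that every congruence of Du and Yao is best possible, and that they imply all congruences on these progressions, to any modulus. We also lift their congruences on the progressions with $24B\equiv1\pmod A$ to the next power of $5$ and $7$. Finally, for every prime $Q\ge7$ we give new families of subprogressions on which the modulus gains a factor $5$.

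\section{Introduction}

This paper concerns the exact divisibility of the function $PDN1(n)$ along arithmetic progressions. A plane partition diamond is a chain of squares whose vertices carry non-negative integers, weakly decreasing along the directed edges. In the variant of Andrews and Paule \cite{AP}, a part $n$ at a link of the chain has a subscript between $0$ and $n$, all other parts have subscript $0$, and an edge from $m_i$ to $n_j$ requires $m-n-i-j\ge0$. The number of such diamonds whose links add up to $n$ is $PDN1(n)$. With $q=e^{2\pi i\tau}$ and $\eta_d:=q^{d/24}\prod_{n\ge1}(1-q^{dn})$, their generating function reads
\begin{align*}
F&:=\frac{\eta_2^2}{\eta_1^5}=\sum_{n\ge0}PDN1(n)q^{n-1/24}\\
&=q^{-1/24}(1+5q+18q^2+55q^3+149q^4+371q^5+867q^6+1923q^7+4086q^8+8374q^9+\cdots).
\end{align*}

Andrews and Paule proved congruences modulo $5$, $7$, $25$ and $49$. Congruences modulo small powers of $5$ and $7$ are also due to Lin and Wang, to Bian, Tang, Xia and Xue, and to Chen, Liu and Yao; see the account in \cite{DY}. Andrews and Paule asked for infinite families like those of Ramanujan for the partition function $p(n)$. In response, Du and Yao \cite{DY} showed that for $\alpha\ge1$, $n\ge0$ and $r\in\{71,119\}$,
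\begin{align}
PDN1\left(5^{2\alpha}n+\tfrac{23\cdot5^{2\alpha}+1}{24}\right)&\equiv0\pmod{5^{\alpha}},\label{DY1}\\
PDN1\left(5^{2\alpha+1}n+\tfrac{r\cdot5^{2\alpha}+1}{24}\right)&\equiv0\pmod{5^{\alpha+1}},\label{DY2}\\
PDN1\left(7^{2\alpha-1}n+\tfrac{17\cdot7^{2\alpha-1}+1}{24}\right)&\equiv0\pmod{7^{\alpha}},\label{DY3}\\
PDN1\left(7^{2\alpha}n+\tfrac{23\cdot7^{2\alpha}+1}{24}\right)&\equiv0\pmod{7^{\alpha+1}}.\label{DY4}
\end{align}
This leaves open whether the exponents can be raised, and whether other residue classes or other primes carry congruences. All these questions concern the number
\[
G(A,B):=\gcd\{PDN1(n):n\ge0,\ n\equiv B\!\!\pmod A\}.
\]
Our first two theorems answer them.

\begin{theorem}\label{T1}
Let $\ell$ be any prime, let $k\ge1$ and $B\in\mathbb Z$, and put $\ell^j=\gcd(\ell^k,24B-1)$. Then
\[
G(\ell^k,B)=\begin{cases}
5^{j/2+1}&\text{if $\ell=5$, $j$ is even, $2\le j<k$ and $\frac{24B-1}{5^j}\equiv\pm1\pmod5$},\\
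5^{\lfloor j/2\rfloor}&\text{in all other cases with $\ell=5$},\\
7^{\lfloor j/2\rfloor+1}&\text{if $\ell=7$ and $j\ge1$},\\
1&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $24B\equiv1\pmod A$, where $A=5^\alpha7^\beta A'$ and $\gcd(A',35)=1$. Then
\[
G(A,B)=\begin{cases}5^{\lfloor\alpha/2\rfloor}&\text{if }\beta=0,\\
5^{\lfloor\alpha/2\rfloor}\,7^{\lfloor\beta/2\rfloor+1}&\text{if }\beta\ge1.\end{cases}
\]
\end{theorem}

In particular, the literal analogue of Ramanujan's congruences, namely $PDN1(An+B)\equiv0\pmod A$ with $24B\equiv1\pmod A$, holds only for $A=1,7,49$.

Next we lift \eqref{DY1}, \eqref{DY3} and \eqref{DY4} by one power of the prime. Write $F=\sum a(n)q^{n/24}$, so that $a(24n-1)=PDN1(n)$. For a prime $\ell\ge5$, put
\[
F_j:=\sum_na(\ell^jn)q^{n/24}.
\]
Let $E_k$ be the normalized Eisenstein series, and let $E:=2E_2(2\tau)-E_2(\tau)$.

\begin{theorem}\label{T3}
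Let $\delta_\alpha=1$ for odd $\alpha$ and $\delta_\alpha=0$ for even $\alpha$. For $\ell=5$,
\begin{align}
F_{2\alpha+1}&\equiv-15^\alpha\,\eta_2^{10}/\eta_1\pmod{5^{\alpha+1}}&&(\alpha\ge0),\label{r5odd}\\
F_{2\alpha}&\equiv15^\alpha\left(\delta_\alpha\eta_1^3\eta_2^{10}+\eta_2^{26}/\eta_1^5\right)\pmod{5^{\alpha+1}}&&(\alpha\ge1).\label{r5even}
\end{align}
For $\ell=7$ and $\alpha\ge1$,
\begin{align}
F_{2\alpha+1}&\equiv-7\cdot28^\alpha E\,\eta_1^5\eta_2^6\pmod{7^{\alpha+2}},\label{r7odd}\\
F_{2\alpha+2}&\equiv28^{\alpha+2}\,\eta_2^{26}/\eta_1^5\pmod{7^{\alpha+3}}.\label{r7even}
\end{align}
\end{theorem}

For $\ell=7$ the series $F_1$ and $F_2$ follow a different pattern, which is given in Theorem \ref{L7}. Our last theorem provides new infinite families. Here $\sigma$ denotes the sum of divisors.

\begin{theorem}\label{T4}
Let $Q\ge7$ be prime, $\alpha\ge0$ and $i\ge1$. Suppose that $24n-1=5^{2\alpha+1}Q^{2i}m$, where $Q^2\nmid m$ and
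\[
\sigma(Q^i)\equiv\leg{-5m}{Q}\sigma(Q^{i-1})\pmod5.
\]
Then $PDN1(n)\equiv0\pmod{5^{\alpha+1}}$.
\end{theorem}

The hypothesis can be met for every $Q$: take $Q\mid m$, with $i=4$ if $Q\equiv1\pmod5$ and $i=3$ otherwise. Smaller $i$ often work. For instance, for all $\alpha,n\ge0$,
\[
PDN1\left(5^{2\alpha+1}19^4n+\frac{5^{2\alpha+1}19^3+1}{24}\right)\equiv0\pmod{5^{\alpha+1}}.
\]

Several of our results have models in the theory of $p(n)$. Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB} classified the congruences $p(\ell n+B)\equiv0\pmod\ell$ by means of theta cycles. Choi \cite{Choi} combined theta cycles with supersingular points to prove a nonvanishing theorem for $p(n)$ along all powers of a prime that splits in $\mathbb Q(\sqrt{-23})$. Theorem \ref{T4} is an analogue of the congruences of Lovejoy and Ono \cite{LO}.

We use the same $U$-sequence as Du and Yao, but replace their modular equations by an estimate from Katz's theory \cite{K1}. This view of partition congruences appears in an argument of Calegari in the appendix to \cite{FKO}. Wang \cite{Wang} has developed it in general, with estimates of the same kind as our Lemma \ref{Lam}. He shows that the $\ell$-adic valuation of series such as $F_j$ is linear in $j$ up to an eventually periodic term. Our task is to find the valuation for every $\ell$, every $j$ and every subprogression. We do not assume \eqref{DY1}--\eqref{DY4}, and all the numerical work can be done by hand.

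The paper is arranged as follows. Sect.~2 contains the tools. Sects.~3 and 4 treat the primes $5$ and $7$ and prove Theorems \ref{T3} and \ref{T4}. Sect.~5 treats the primes $\ell\ge11$. Theorems \ref{T1} and \ref{T2} are deduced in Sect.~6.

\section{Preliminaries}

From now on $\ell\ge5$ is prime and $v$ is the $\ell$-adic valuation. For a series, $v$ is the least valuation of a coefficient. Let
\[
U\Big(\sum c(n)q^{n/24}\Big):=\sum c(\ell n)q^{n/24},
\]
so that $F_j=U^j(F)$. We write $F_j^{\pm}$ for the sum of the terms $a(\ell^jn)q^{n/24}$ with $\leg n\ell=\pm1$.

\subsection{Arithmetic progressions}

The function $\widetilde F(\tau):=F(24\tau)$ is weakly holomorphic of weight $-3/2$ on $\Gamma_0(N)$, $N=1152$, with character $\leg{12}{\cdot}$. We need the following form of the $q$-expansion principle \cite[VII, Corollary 3.12]{DR}; poles at the cusps are removed by a power of $\Delta=\eta_1^{24}$.

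\begin{theorem}\label{qexp}
Let $g$ be a modular function for $\Gamma(M)$, holomorphic on the upper half-plane, with integer coefficients at $\infty$. Let $p$ be prime, $p^e\,\|\,M$ and $\gamma\in\Gamma_0(p^e)$. If $g\equiv0\pmod{p^\nu}$, then $p^{-\nu}g(\gamma\tau)$ has $p$-integral coefficients.
\end{theorem}

The next lemma adapts the arguments of Radu \cite{Radu} for $p(n)$.

\begin{lemma}\label{square}
{\rm(1)} If $\gcd(u,6A)=1$ and $24B'-1\equiv u^2(24B-1)\pmod{24A}$, then $G(A,B')=G(A,B)$.

{\rm(2)} Every prime factor of $G(A,B)$ is at least $5$ and divides $A$.
\end{lemma}

\pf Put
\[
g_{m,r}:=\frac1{\widetilde F}\sum_{n\equiv r\ (m)}a(n)q^n
=\frac1m\sum_{\mu=0}^{m-1}e^{-2\pi i\mu r/m}\,\frac{\widetilde F(\tau+\mu/m)}{\widetilde F(\tau)}.
\]
For $\gamma=\left(\begin{smallmatrix}u&*\\c&d\end{smallmatrix}\right)\in\Gamma_0(Nm^2)$ we have
$\left(\begin{smallmatrix}1&\mu/m\\0&1\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}1&d^2\mu/m\\0&1\end{smallmatrix}\right)$,
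where $\gamma'$ is integral with bottom row $(c,\,d-cd^2\mu/m)$. The multiplier of $\widetilde F$ has the same value at $\gamma$ and $\gamma'$. Hence $g_{m,r}(\gamma\tau)=g_{m,u^2r}(\tau)$, and $g_{m,r}$ has level $Nm^2$. For $m=24A$ and $r=24B-1$, the greatest common divisor of its coefficients is $G(A,B)$. So (1) follows from Theorem \ref{qexp}.

A unit congruent to $1$ modulo $24$ is a square modulo every power of $6$. By (1), removing the factors $2$ and $3$ from $A$ therefore does not change $G(A,B)$. So let $\gcd(A,6)=1$, and take $m=A$, $r=24B-1$. The greatest common divisor of the coefficients of $g_{m,r}$ is again $G(A,B)$.

If $x\in\mathbb Q$ has denominator $c$ with $N\mid c$, then $|\widetilde F(x+iy)|\asymp y^{3/2}e^{2\pi/(c^2y)}$ as $y\to0^+$. The denominator of $1/N+\mu/m$ is $Nm/\gcd(\mu,m)$. Hence only $\mu=0$ contributes to the value of $g_{m,r}$ at the cusp $1/N$, and this value is $1/m$. For a prime $p\nmid m$, Theorem \ref{qexp} with $\gamma=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ now gives $p\nmid G(A,B)$. \qed

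For a prime $Q\ge5$, the Hecke operator $T(Q^2)$ in weight $\lambda+1/2$, level $N$ and quadratic character $\chi$ replaces the coefficient $c(n)$ by
\begin{equation}\label{hecke}
c(Q^2n)+\chi(Q)\leg{(-1)^\lambda n}{Q}Q^{\lambda-1}c(n)+Q^{2\lambda-1}c(n/Q^2).
\end{equation}
It commutes with the Fricke involution; see \cite[\S3]{SS}.

\begin{lemma}\label{inj}
Let $\sum c(n)q^n$ be a cusp form of this type with $\ell$-integral rational coefficients, and let $\gcd(m,6\ell)=1$. If $\ell\mid c(mn)$ for all $n$, then $\ell\mid c(n)$ for all $n$.
\end{lemma}

\pf Let $V$ be the finite-dimensional space of reductions of the forms that satisfy the hypothesis for some $m$. By \eqref{hecke}, it is stable under $T(Q^2)$ for $Q\nmid6\ell$. Let $m$ be the least square prime to $6\ell$ that works for all of $V$. If $Q^2\mid m$, then \eqref{hecke} shows that $c(n/Q^2)\equiv0$ whenever $m\mid n$, for every element of $V$. This contradicts the choice of $m$. So $m=1$. \qed

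\subsection{Modular forms modulo $\ell$}

Put $X:=\eta_1^{16}/\eta_2^8$, $Y:=\eta_2^{16}/\eta_1^8$ and $\Delta_2:=\Delta(2\tau)$. The forms $X$ and $Y$ have weight $4$ on $\Gamma_0(2)$, with simple zeros at the cusps $0$ and $\infty$, respectively. We use the classical identities
\begin{equation}\label{ids}
\begin{gathered}
E=\frac{\eta_1^8+32\eta_4^8}{\eta_2^4},\quad E^2=X+64Y,\quad E_4=X+256Y,\quad E_6=E(X-512Y),\\
\Delta=X^2Y,\qquad\Delta_2=XY^2,\qquad F^{-24}=X^8Y.
\end{gathered}
\end{equation}
The graded ring of modular forms modulo $\ell$ on $\Gamma_0(2)$ is $\cM=\bigoplus\cM_k=\mathbb F_\ell[E,Y]$. Define
\[
\cS^+:=FXY\cM,\qquad\cS^-:=F^\ell X^{\lceil\ell/3\rceil}Y^{\lceil\ell/24\rceil}\cM.
\]
The homogeneous elements of $\cS^\pm$ are reductions of cusp forms, to which Lemma \ref{inj} applies after $\tau\mapsto24\tau$. The nonzero ones have positive weight, and in $\cS^+$ their weight is at least $13/2$.

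More generally, a form of weight $k\in\frac12\mathbb Z$ modulo $\ell$ will mean $\eta_1^{2k}$ times a modular function in characteristic $\ell$, of level dividing a power of $6$, with poles only at cusps. Let $H$ and $K$ be the reductions of $E_{\ell-1}$ and $E_{\ell+1}/12$. Let $\theta=q\,d/dq$, and let $\partial=\theta-kE_2/12$ be the Serre derivative. The following facts are standard in integral weight \cite{K2}. Multiplication by $\eta_1^\ell$, which has no zeros and is killed by $\theta$, extends them to all $k$.

The form $H$ has expansion $1$ at every cusp. Its zeros are simple, and $K$ does not vanish at them. Two forms with the same expansion whose weights differ by a multiple of $\ell-1$ differ by a power of $H$, and we identify them. The filtration $w(f)$ is the weight left after dividing $f$ by $H$ as often as possible. Thus $w(f^\ell)=\ell w(f)$. If $f$ has weight $k$, then $\theta f=H\partial f+kKf$ has weight $k+\ell+1$, and $\theta$ acts as $q\,d/dq$ at every cusp. Hence
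\begin{gather}
w(\theta f)\le w(f)+\ell+1,\ \text{ with equality if and only if }w(f)\not\equiv0\pmod\ell,\label{fil}\\
\theta^if\equiv k(k+1)\cdots(k+i-1)K^if\pmod H.\label{modH}
\end{gather}
Each module $\eta_1^a\eta_2^b\cM$ is stable under $\partial$, under $\theta$, and under division by $H$ whenever this is possible. Finally, for $f\in\mathbb F_\ell((q^{1/24}))$,
\begin{equation}\label{thetaU}
\theta^{\ell-1}f=f-U(f)^\ell.
\end{equation}

\subsection{An estimate for the $U$-operator}

For a point $x$ of the rigid analytic curve $X_0(2)$ over $\mathbb Q_\ell$, let $\hgt(x):=\min\{1,v(E_{\ell-1}(x))\}$. Put $\cX(r):=\{x:\hgt(x)\le r\}$ for rational $r\ge0$, and $\rho:=\ell/(\ell+1)$. In the module of forms of weight $i(\ell-1)$ on $\Gamma_0(2)$ over $\mathbb Z_\ell$, fix a complement $\mathcal B_i$ to the multiples of $E_{\ell-1}$.

\begin{theorem}[Katz {\cite[Chapters 2 and 3]{K1}}]\label{Katz}
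{\rm(1)} For $r<1$, the analytic functions on $\cX(r)$ over $\mathbb Q_\ell$ are the series $g=\sum_{i\ge0}b_i/E_{\ell-1}^i$ with $b_i\in\mathcal B_i\otimes\mathbb Q_\ell$ and $v(b_i)-ir\to\infty$. The least valuation of $g$ on $\cX(r)$ is $\min_i(v(b_i)-ir)$. For $r=0$ this is the valuation of the $q$-expansion of $g$.

{\rm(2)} The canonical subgroup exists where $\hgt<\rho$. For $r<1/(\ell+1)$, division by it is a finite flat map $\varphi:\cX(r)\to\cX(\ell r)$ of degree $\ell$. This map multiplies $\hgt$ by $\ell$ and is $q\mapsto q^\ell$ at each cusp, and $U=\ell^{-1}\operatorname{Tr}_\varphi$.
\end{theorem}

Katz works in level at least $3$. The theorem follows in levels $2$ and $1$ by taking invariants in level $4$, since the covering groups have order prime to $\ell$.

Through canonical subgroups, a modular function for $\Gamma_0(2\ell)$ defines a function on $\hgt<\rho$, and one for $\Gamma_0(2\ell^2)$ defines a function on $\hgt<1/(\ell+1)$. The dual of the canonical isogeny multiplies invariant differentials by an element of valuation $\hgt(x)$, and $2$-isogenies preserve $\hgt$. Therefore
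\begin{equation}\label{unit}
\Delta(d\ell\tau)/\Delta(d\tau)\ \text{ has valuation }-12\hgt(x)\text{ at }x\qquad(d=1,2).
\end{equation}

For real $m\ge0$, let $\Lambda_m$ be the $\mathbb Z_\ell$-module of analytic functions $g$ over $\mathbb Q_\ell$ on $\hgt<\rho$ such that $v(g(x))\ge-m\hgt(x)$ for all $x$. These modules increase with $m$, and $\Lambda_m\Lambda_{m'}\subseteq\Lambda_{m+m'}$. By Theorem \ref{Katz}(1), membership in $\Lambda_m$ is equivalent to
\begin{equation}\label{bi}
v(b_i)\ge\max\{0,\rho(i-m)\}\quad\text{for all }i.
\end{equation}
Let $\Lambda_m^+$ consist of the elements that vanish at both cusps. Let $\Lambda_m^-\subseteq\Lambda_m^+$ consist of those of order at least $\lceil\ell/24\rceil$ at $\infty$ and at least $\lceil\ell/3\rceil$ at $0$. Finally, put $Z:=F(\tau)/F(\ell^2\tau)$, a modular function for $\Gamma_0(2\ell^2)$.

\begin{lemma}\label{Lam}
{\rm(1)} The reduction of $g\in\Lambda_m$ lies in $\cM_{\lfloor m\rfloor(\ell-1)}$. If it is zero, then $g/\ell\in\Lambda_{m+(\ell+1)/\ell}$.

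{\rm(2)} We have $U(\Lambda_m^+)\subseteq\Lambda^+_{(m+\ell+1)/\ell}$ and $U(Z\Lambda_m)\subseteq\Lambda^-_{(2m+5\ell+5)/(2\ell)}$.

{\rm(3)} If $\ell\in\{5,7\}$ and $m<\ell-1$, then $\ell^{-1}U(\Lambda_m^+)\subseteq\Lambda^+_{(m+2\ell+2)/\ell}$.
\end{lemma}

\pf Part (1) is immediate from \eqref{bi}.

For (2), suppose only that $v(g(x))\ge-m\hgt(x)$ on $\hgt<1/(\ell+1)$. Then $U(g)$ has valuation at least $-1-mr$ on $\cX(\ell r)$, so its Katz coefficients satisfy $v(b_i)\ge i\ell r-1-mr$. Letting $r\to1/(\ell+1)$ gives $v(b_i)\ge\rho\,(i-(m+\ell+1)/\ell)$. Also $v(b_i)\ge0$, because $U$ preserves integral expansions. So $U(g)\in\Lambda_{(m+\ell+1)/\ell}$. By \eqref{unit}, $v(Z(x))=-\frac32(\ell+1)\hgt(x)$, so the same argument applies to $Zg$ with $m+\frac32(\ell+1)$ in place of $m$. The orders of $Z$ at $\infty$ and $0$ are $(\ell^2-1)/24$ and $(\ell^2-1)/3$, and $U$ takes a zero of order $e$ at a cusp to one of order at least $\lceil e/\ell\rceil$. This gives the conditions at the cusps.

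In (3), the reduction of $U(g)$ is a multiple of $XY$ in $\cM_{\ell-1}$. It vanishes because $\ell-1<8$, and (1) applies. \qed

As in \cite{DY}, set $L_0=1$, $L_{2\alpha+1}=U(ZL_{2\alpha})$ and $L_{2\alpha+2}=U(L_{2\alpha+1})$. Then
\begin{equation}\label{FL}
F_{2\alpha}=F(\tau)L_{2\alpha},\qquad F_{2\alpha+1}=F(\ell\tau)L_{2\alpha+1}.
\end{equation}
Note that $F(\tau)\Lambda_m^+$ reduces into $\cS^+$ and that $F(\ell\tau)\Lambda_m^-$ reduces into $\cS^-$.

\section{Congruences modulo powers of $5$}

\subsection{The generating functions}

Let $\ell=5$, and put
\[
y:=\frac{\eta_1^2\eta_{10}^4}{\eta_2^4\eta_5^2}=q-2q^2+3q^3-6q^4+11q^5-16q^6+24q^7-38q^8+57q^9-82q^{10}+\cdots.
\]
This is a hauptmodul for $\Gamma_0(10)$, and a classical identity of Ramanujan gives $1-y=\eta_1\eta_5^3/(\eta_2^3\eta_{10})$. By \eqref{unit}, $y\in\Lambda_1$. The function $1-y$ vanishes at the cusp $1/5$, which corresponds to the cusp $0$ of $\cX(0)$. Hence
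\[
e_i:=y^{i+1}(1-y)\in\Lambda_{i+2}^+,\qquad u_i:=y^{i+1}(1-y)^2\in\Lambda_{i+3}^-.
\]
Modulo $5$ we have $y\equiv Y$, $1-y\equiv X$ and $H=X+Y$. So the reduction of $\Lambda_m^+$ is spanned by the $e_i$ with $i+2\le m$, and that of $\Lambda_m^-$ by the $u_i$ with $i+3\le m$.

\begin{theorem}\label{L5}
We have
\begin{align*}
5^{-\alpha}L_{2\alpha+1}&\in\Lambda^-_{29/8},&5^{-\alpha}L_{2\alpha+1}&\equiv-3^\alpha u_0\pmod5&&(\alpha\ge0),\\
5^{-\alpha}L_{2\alpha}&\in\Lambda^+_{25/8},&5^{-\alpha}L_{2\alpha}&\equiv3^\alpha(\delta_\alpha e_0+e_1)\pmod5&&(\alpha\ge1).
\end{align*}
\end{theorem}

\pf Lemma \ref{Lam} gives $U(Z\Lambda_{25/8})\subseteq\Lambda^-_{29/8}$ and $\frac15U(\Lambda^-_{29/8})\subseteq\Lambda^+_{25/8}$. The memberships follow by induction.

Since $29/8+6/5<5$, two applications of Lemma \ref{Lam}(1) show that any $g\in\Lambda^+_{25/8}$ and $h\in\Lambda^-_{29/8}$ satisfy
\begin{equation}\label{mod25}
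g\equiv c_0e_0+c_1e_1+5c_2e_2,\qquad h\equiv d_0u_0+5d_1u_1\pmod{25}
\end{equation}
with integers $c_i,d_i$. In particular, $g$ modulo $5$ and $h$ modulo $25$ are determined by their coefficients of $q$ and $q^2$. Here $e_0=q-3q^2+\cdots$ and $u_0=q-4q^2+\cdots$.

The coefficients of $q^{n/24}$ that we need are as follows.
\begin{equation}\label{table}
\begin{array}{c|rrrrrrr}
n&23&47&71&95&119&191&215\\\hline
Fe_0&1&2&10&20&65&610&1405\\
Fe_1&0&1&0&9&0&255&9\\
Fe_2&0&0&1&-2&12&-177&538
\end{array}
\end{equation}
As $U(Zg)=U(Fg)/F(5\tau)$, the columns $95$ and $215$ give the first two coefficients of $U(Ze_i)$. We also have
\[
U(u_0)=80q-3580q^2+\cdots,\qquad U(u_1)=-74q+7827q^2+\cdots.
\]
Comparing two coefficients, we obtain
\begin{align}
U(Zg)&\equiv(20c_0+9c_1-10c_2)u_0+5(2c_0+4c_1)u_1\pmod{25},\label{step1}\\
\tfrac15U(h)&\equiv(d_0+d_1)e_0+2d_0e_1\pmod5,\label{step2}
\end{align}
and hence
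\[
\tfrac15U(U(Zg))\equiv(2c_0+3c_1)e_0+3c_1e_1\pmod5.
\]
The last map sends $e_0+e_1$ to $3e_1$, and $e_1$ to $3(e_0+e_1)$. Now $L_1=149q+8374q^2+\cdots$, so $L_1\equiv-u_0+20u_1\pmod{25}$. By \eqref{step2}, $L_2/5\equiv3(e_0+e_1)\pmod5$. The congruence for $L_{2\alpha}$ follows by induction, and that for $L_{2\alpha+1}$ follows from \eqref{step1}. \qed

By \eqref{FL}, this proves \eqref{r5odd} and \eqref{r5even}.

\begin{corollary}\label{C5}
For $\ell=5$ and $j\ge0$, we have $v(F_j)=v(F_j^\pm)=\lfloor j/2\rfloor$, except that $v(F_{2\alpha}^+)=\alpha+1$ for $\alpha\ge1$.
\end{corollary}

\pf For $j=0$, use $a(-1)=1$ and $a(47)=18$. For odd $j$, use \eqref{r5odd} and $\eta_2^{10}/\eta_1=q^{19/24}+q^{43/24}+\cdots$.

Let $j=2\alpha\ge2$, and write $g=5^{-\alpha}L_{2\alpha}$ as in \eqref{mod25}, so that $5\nmid c_1$. At the nonresidues $23$ and $47$, the coefficients of $Fg$ are $c_0$ and $2c_0+c_1$ modulo $5$. They do not both vanish, so $v(F_j)=v(F_j^-)=\alpha$.

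Next, $Fe_0\equiv\eta_1^3\cdot\eta_{10}^2$ and $Fe_1\equiv\eta_2\cdot\eta_{50}/\eta_5\pmod5$. By the identities of Jacobi and Euler, $\eta_1^3$ and $\eta_2$ have only exponents of the forms $3m^2/24$ and $2m^2/24$. Since $2$ and $3$ are nonresidues, $v(F_j^+)\ge\alpha+1$. If the inequality were strict, the columns $71$, $119$ and $191$ of \eqref{table} would give
\[
2c_0+c_2\equiv3c_0+2c_2\equiv2c_0+c_1+3c_2\equiv0\pmod5.
\]
These force $c_0\equiv c_2\equiv c_1\equiv0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T4}}

Let $\epsilon=\leg{-3}{Q}$, $s=Y/X$ and $F^*=\eta_1^2/\eta_2^5$. The involution $\tau\mapsto-1/(2\tau)$ takes the hauptmodul $s$ to $2^{-12}/s$, and takes $F$ to a constant multiple of $\tau^{-3/2}F^*$. The form $F^*(24\tau)$ has character $\leg{24}{\cdot}$. Let $T(Q^2)$ act on series in $q^{1/24}$ by \eqref{hecke} with $\lambda=-2$. Apply the operator $Q^5T(Q^2)-\epsilon(Q^2+Q^3)$ to $F$ and $F^*$, and call the results $R$ and $R^*$. Then
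\begin{equation}\label{polar}
R=q^{-Q^2/24}-\epsilon Q^3q^{-1/24}+O(q^{23/24}),\qquad R^*=q^{-Q^2/3}-\epsilon Q^3q^{-1/3}+O(q^{2/3}).
\end{equation}
The involution takes $R/F$ to $R^*/F^*$, and both have period $1$. Hence $R/F$ is invariant under $\Gamma_0(2)$. So $R=FP(s)$ with $P\in\mathbb Z[s,s^{-1}]$, and $R^*\equiv F^*P(1/s)\pmod5$.

We claim that $U(R)\equiv0\pmod5$. The identities of Ramanujan and Gordon state that
\[
\frac1F=\sum_{n\ge1}\leg{-12}{n}nq^{n^2/24},\qquad\frac1{F^*}=\sum_{n\ge1}(-1)^{n-1}\leg{-3}{n}nq^{n^2/3}.
\]
With \eqref{polar}, they show that $R\,\theta(1/F)$ and $R^*\theta(1/F^*)$ have constant term zero.

We have $24\,\theta F/F=2E-3E_2$, $\theta s=Es$ and $F^*=Fs^{-7/24}$. Moreover, $E_2\equiv E_6/E_4\equiv E(1-2s)/(1+s)\pmod5$. Therefore
\[
\frac{dF}{F}\equiv\omega:=\frac{1+2s}{1+s}\,\frac{ds}{s},\qquad\frac{dF^*}{F^*}\equiv-\frac{2+s}{1+s}\,\frac{ds}{s}\pmod5.
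\]
The second differential is the image of $\omega$ under $s\mapsto1/s$. So the two constant terms say that $P(s)\omega$, over $\mathbb F_5$, has residue zero at $s=0$ and at $s=\infty$. The residue theorem gives $P(-1)\equiv0$. As $H=X(1+s)$, we conclude that $w(R)\le-11/2$.

Consequently $U(R)^5=R-\theta^4R$ can be written in weight $37/2$, that is, as $FX^5P_1(s)$ with $P_1\in\mathbb F_5[s,s^{-1}]$. At each cusp, $1-\theta^4$ keeps only the exponents whose numerators are divisible by $5$. In \eqref{polar}, the first such exponents are at least $95/24$ and $5/3$. The first bound gives $P_1\in s^4\mathbb F_5[s]$, and the second gives $\deg P_1\le3$. So $P_1=0$, which proves the claim.

With $b(n)=a(5n)$, the claim reads
\[
b(Q^2n)\equiv\epsilon Q\left(1+Q-\leg{-5n}{Q}\right)b(n)-Q^3b(n/Q^2)\pmod5.
\]
For $Q^2\nmid m$, induction on $i$ yields
\[
b(Q^{2i}m)\equiv(\epsilon Q)^i\left(\sigma(Q^i)-\leg{-5m}{Q}\sigma(Q^{i-1})\right)b(m)\pmod5.
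\]
By \eqref{r5odd}, $a(5^{2\alpha+1}n)\equiv15^\alpha b(n)\pmod{5^{\alpha+1}}$. The theorem follows. \qed

\section{Congruences modulo powers of $7$}

Let $\ell=7$ and $W:=EX^3Y$.

\begin{theorem}\label{L7}
For $\alpha\ge0$ we have $7^{-\alpha-1}L_{2\alpha+1}\in\Lambda_4^-$ and $7^{-\alpha-2}L_{2\alpha+2}\in\Lambda_{20/7}^+$. Modulo $7$,
\[
L_1/7\equiv4\Delta+6\Delta^2+3\Delta_2^2,\qquad L_2/49\equiv4\Delta+6\Delta_2,
\]
and for $\alpha\ge1$,
\[
7^{-\alpha-1}L_{2\alpha+1}\equiv-4^\alpha W,\qquad7^{-\alpha-2}L_{2\alpha+2}\equiv4^{\alpha+2}\Delta_2.
\]
\end{theorem}

\pf By Lemma \ref{Lam}, $L_1\in\Lambda^-_{20/7}$. Its reduction is a multiple of $X^3Y$ of weight $12$, hence zero. So $L_1/7\in\Lambda_4^-$. The same lemma gives
\[
\tfrac17U(\Lambda_4^+)\subseteq\Lambda_{20/7}^+,\qquad U(Z\Lambda_{20/7})\subseteq\Lambda^-_{160/49}\subseteq\Lambda_4^-,
\]
and the memberships follow. We now compute these two maps modulo $7$.

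If $g\in\Lambda_4^+$ and $g\equiv0\pmod7$, then $g/7\in\Lambda^+_{36/7}$, and Lemma \ref{Lam}(3) gives $U(g)\equiv0\pmod{49}$. Hence $\frac17U$ induces a linear map $\Phi$ on the reduction of $\Lambda_4^+$.

By \eqref{unit}, the functions $t:=\eta_7^4/\eta_1^4$ and $t(2\tau)$ lie in $\Lambda_2^+$. They reduce to $\Delta$ and $\Delta_2$. The proof of Lemma \ref{Lam}(3), carried out in level $1$, shows that $U(t)/7$ and $U(t^2)/7$ reduce to level one cusp forms of weight $12$. The coefficients of $q^7$ in $t$ and $t^2$ are $7\cdot82$ and $7\cdot352$. Since $U$ commutes with $q\mapsto q^2$, we get
\[
\Phi(\Delta)=5\Delta,\qquad\Phi(\Delta^2)=2\Delta,\qquad\Phi(\Delta_2^2)=2\Delta_2.
\]
By \eqref{ids}, we have $H=E(X-Y)$ and $E^2=X+Y$ modulo $7$. Thus
\begin{align}
4\Delta H^2+6\Delta^2+3\Delta_2^2&=X^3Y(4X^2+2XY+3Y^2)=4q+q^2+6q^3+\cdots,\label{id7a}\\
\Delta H^2+\Delta^2-\Delta_2^2&=HW.\label{id7b}
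\end{align}
An element of $X^3Y\cM_8$ is determined by its coefficients of $q$, $q^2$ and $q^3$. The values $PDN1(5)=371$, $PDN1(12)=60669$ and $PDN1(19)=3126242$ show that $L_1/7$ reduces to \eqref{id7a}. Applying $\Phi$ gives $L_2/49\equiv4\Delta+6\Delta_2$. From \eqref{id7b} we also get $\Phi(W)=5\Delta_2$.

The reduction of $\Lambda^-_{160/49}$ lies in $X^3Y\cM_2$, which is spanned by $W=q+\cdots$. The coefficients of $q^{119/24}$ in $F\Delta$ and $F\Delta_2$ are $835$ and $-65$. Hence
\[
U(Z\Delta)\equiv2W,\qquad U(Z\Delta_2)\equiv5W\pmod7.
\]
So $L_3/49\equiv38W\equiv-4W$. From there on, the two maps act by $W\mapsto5\Delta_2\mapsto4W$, and induction finishes the proof. \qed

By \eqref{FL}, this proves \eqref{r7odd} and \eqref{r7even}, and completes the proof of Theorem \ref{T3}.

\begin{corollary}\label{C7}
For $\ell=7$, we have $v(F_0^\pm)=0$, and $v(F_j)=v(F_j^\pm)=\lfloor j/2\rfloor+1$ for $j\ge1$.
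\end{corollary}

\pf For $j=0$, use $a(-1)=1$ and $a(23)=5$. For $j\ge1$, Theorem \ref{L7} gives the reduction of $7^{-\lfloor j/2\rfloor-1}F_j$. In each case we list one nonzero term $cq^{n/24}$ with $n$ a residue modulo $7$, and one with $n$ a nonresidue:
\[
\begin{array}{c|cccc}
&j=1&j=2&j\ge3\text{ odd}&j\ge4\text{ even}\\\hline
\text{residue}&6q^{65/24}&4q^{23/24}&q^{65/24}&5q^{71/24}\\
\text{nonresidue}&4q^{17/24}&3q^{143/24}&q^{17/24}&q^{47/24}
\end{array}
\]
The last two columns are given up to a unit factor. \qed

\section{The primes $\ell\ge11$}

Throughout this section $\ell\ge11$, and series are read modulo $\ell$.

\begin{theorem}\label{large}
For every $j\ge0$, the series $F_j$, $F_j^+$ and $F_j^-$ are nonzero modulo $\ell$.
\end{theorem}

\subsection{Fundamental lemmas}

By Lemma \ref{Lam}(2) and induction, $L_j\in\Lambda_m^-$ with $m<3$ for odd $j$, and $L_j\in\Lambda_m^+$ with $m<2$ for even $j\ge2$. So $F_j$ lies in $\cS^-$ with weight $\ell/2-2$, or in $\cS^+$ with weight $\ell-5/2$. Subtracting $\ell-1$ makes either weight negative. Hence, if $F_j\ne0$, then
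\begin{equation}\label{wF}
w(F_j)=\begin{cases}-3/2&\text{if }j=0,\\ \ell/2-2&\text{if $j$ is odd},\\ \ell-5/2&\text{if $j\ge2$ is even}.\end{cases}
\end{equation}

The first lemma is the theta cycle computation of Tate and Jochnowitz \cite{Jo}.

\begin{lemma}\label{cycle}
Let $f\ne0$ be a form with $\theta^{\ell-1}f=f$ and $w(\theta^{\ell-2}f)>w(f)-\ell-1$. If $w(f)\equiv1-c\pmod\ell$ with $1\le c\le\ell-2$, then $w(\theta^cf)=w(f)+2c-\ell+1$.
\end{lemma}

\pf Put $w_i=w(\theta^if)$, and write $w_{i+1}=w_i+\ell+1-s_i(\ell-1)$. By \eqref{fil}, $s_i\ge0$, and $s_i>0$ exactly when $w_i\equiv0\pmod\ell$. Call such an index a drop. Over a period of length $\ell-1$, the $s_i$ add up to $\ell+1$. If $i<i'$ are consecutive drops, then $s_i+i'-i$ is a positive multiple of $\ell$, and over a period these numbers add up to $2\ell$. By hypothesis, $c-1$ and $\ell-2$ are distinct drops. So they are the only drops in a period, and $s_{c-1}+(\ell-1-c)=\ell$. Thus $w_c=w_0+c(\ell+1)-(c+1)(\ell-1)$. \qed

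The second lemma describes the square of Frobenius at the supersingular points.

\begin{lemma}\label{frob}
If $h\in F\cM$ has weight $k$, then $h^{\ell^2}\equiv cK^{k(\ell-1)}h\pmod H$ for some $c\in\mathbb F_\ell^\times$.
\end{lemma}

\pf Let $d\in\{1,2,4\}$. From $\eta_d=\sum_{n\ge1}\leg{12}{n}q^{dn^2/24}$ we obtain the identity
\[
(24\theta)^{(\ell-1)/2}\eta_d=\leg d\ell\left(H^{(\ell+1)/2}\eta_d-\leg{12}{\ell}\eta_d^{\ell^2}\right)
\]
in weight $\ell^2/2$. In \eqref{modH} with weight $1/2$ and $i=(\ell-1)/2$, the constant is nonzero. Hence
\[
\eta_d^{\ell^2}\equiv\leg d\ell c_0K^{(\ell-1)/2}\eta_d\pmod H,
\]
where $c_0\in\mathbb F_\ell^\times$ does not depend on $d$. By \eqref{ids}, $h$ is a Laurent polynomial over $\mathbb F_\ell$ in $\eta_1$, $\eta_2^2$ and $\eta_4$, homogeneous of weight $k$. The lemma follows with $c=c_0^{2k}$. \qed

\subsection{Proof of Theorem \ref{large}}

Steps 1--3 show by induction that $F_j\ne0$. In each of them, \eqref{thetaU} supplies the first hypothesis of Lemma \ref{cycle}. The second holds because filtrations are at least $-3/2$ in $F\cM$ and are positive in $\cS^\pm$.

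\noindent{\it Step 1: $F_1\ne0$.} Otherwise Lemma \ref{cycle}, with $c=(\ell+5)/2$, gives $w(\theta^cF)=9/2$. Since $\cM_6$ is spanned by $EX$ and $EY$,
\[
\sum_n\leg{-n}{\ell}n^3a(n)q^{n/24}=\leg{-1}{\ell}(24\theta)^cF=FE(\beta_1X+\beta_2Y)
\]
for some $\beta_1,\beta_2\in\mathbb F_\ell$. The leading term at $\infty$ gives $\beta_1=-1$. At the cusp $0$, the expansion of $F$ starts with a multiple of $q^{-4/24}$, while $E$, $X$, $Y$ take the values $-1/2$, $0$, $1/256$. So $-\beta_2/512=(-4)^3$, that is, $\beta_2=2^{15}$. The right side is therefore
\[
q^{-1/24}(-1+32755q+1212606q^2+\cdots).
\]
Comparing the next two coefficients, we find that $\ell$ divides one of
\[
5\cdot23^3-32755=2^4\cdot3^3\cdot5\cdot13,\qquad5\cdot23^3+32755=2\cdot5\cdot7^2\cdot191,
\]
and also one of
\[
18\cdot47^3-1212606=2^4\cdot3^3\cdot7^2\cdot31,\qquad18\cdot47^3+1212606=2^2\cdot3^2\cdot5\cdot17\cdot19\cdot53.
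\]
No prime $\ell\ge11$ does both.

\noindent{\it Step 2: if $j$ is odd and $g=F_j\ne0$, then $h=F_{j+1}\ne0$.} Otherwise Lemma \ref{cycle}, with $c=3$, gives $w(\theta^3g)=5-\ell/2<0$. This is impossible in $\cS^-$.

\noindent{\it Step 3: with $g$ and $h$ as in Step 2, $F_{j+2}\ne0$.} Suppose that $U(h)=0$. Lemma \ref{cycle}, with $c=(\ell+7)/2\le\ell-2$, gives
\begin{equation}\label{low}
w(\theta^{(\ell+7)/2}h)=\ell+11/2.
\end{equation}
We shall construct in $\cS^+$ an antiderivative of this form whose filtration is too small.

Since the weight of $g$ is $-2$ modulo $\ell$, Bol's identity gives
\[
\theta^3g=g':=\partial^3g+\tfrac1{72}\big(\partial(E_4g)+E_4\partial g\big),
\]
where $g'\in\cS^-$ has weight $\ell/2+4$. By \eqref{thetaU}, $h^\ell=H^{\ell-2}g-\theta^{\ell-4}g'$ in weight $\ell(\ell-5/2)$. So \eqref{modH} yields
\[
h^\ell\equiv-4\cdot5\cdots(\ell-1)K^{\ell-4}g'\pmod H.
\]
Raise this to the $\ell$th power and apply Lemma \ref{frob}. The form $K$ is invertible modulo $H$, and $(\ell-1)(\ell-5/2)-\ell(\ell-4)=(\ell+5)/2$. We obtain
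\[
(g')^\ell\equiv c_1K^{(\ell+5)/2}h\pmod H,\qquad c_1\in\mathbb F_\ell^\times.
\]
By \eqref{modH} again, there is $c_2\in\mathbb F_\ell$ such that the form
\[
\xi:=\theta^{(\ell+5)/2}h-c_2(g')^\ell,
\]
of weight $\ell(\ell+8)/2$, is divisible by $H$. Moreover, $\theta\xi=\theta^{(\ell+7)/2}h\ne0$.

We have $F^{\ell^2}=F\cdot(X^8Y)^{-(\ell^2-1)/24}$, while $\ell\lceil\ell/3\rceil>(\ell^2-1)/3$ and $\ell\lceil\ell/24\rceil>(\ell^2-1)/24$. So $(g')^\ell\in\cS^+$. Therefore $\xi\in\cS^+$ and $w(\xi)\ge13/2$.

Write $w(\xi)=\ell(\ell+8)/2-i(\ell-1)$ with $i\ge1$. Positivity forces $i<\ell$, so $w(\xi)\equiv i\not\equiv0\pmod\ell$. By \eqref{fil},
\[
w(\theta\xi)=w(\xi)+\ell+1\ge\ell+15/2,
\]
which contradicts \eqref{low}.

\noindent{\it Step 4: $F_j^\pm\ne0$.} We have
\[
2F_j^\pm=\theta^{\ell-1}F_j\pm(24\theta)^{(\ell-1)/2}F_j.
\]
The weights of the two terms differ by a multiple of $\ell-1$, so it suffices to show that their filtrations differ. As $F_{j+1}\ne0$, \eqref{thetaU} and \eqref{wF} show that the first term has filtration $\ell w(F_{j+1})\equiv0\pmod\ell$. If $j$ is even, then by \eqref{fil} and \eqref{wF} the filtration of the second term is $-2$ or $-3$ modulo $\ell$. If $j$ is odd, it is at most $\ell/2-2+(\ell^2-1)/2$, which is less than $\ell(\ell-5/2)$. \qed

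\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\noindent{\it Proof of Theorem \ref{T1}.} By Lemma \ref{square}(2), $G(2^k,B)=G(3^k,B)=1$, and $G(\ell^k,B)$ is a power of $\ell$ for $\ell\ge5$. If $j=k$, its exponent is $v(F_j)$ by definition.

Let $j<k$, and let $\pm1$ be the Legendre symbol of $(24B-1)/\ell^j$ modulo $\ell$. As $u$ runs over the integers prime to $6\ell$, the classes $u^2(24B-1)$ modulo $24\ell^k$ cover exactly the integers $\ell^jn\equiv-1\pmod{24}$ with $\leg n\ell=\pm1$. By Lemma \ref{square}(1), the exponent is $v(F_j^\pm)$. Corollaries \ref{C5} and \ref{C7} and Theorem \ref{large} give the stated values. \qed

\noindent{\it Proof of Theorem \ref{T2}.} By Lemma \ref{square}(2), only primes $\ell\mid A$ can divide $G(A,B)$. Write $A=\ell^km$ with $k\ge1$ and $\gcd(m,6\ell)=1$. Then $v(G(A,B))=\min_nv(a(\ell^kmn))$. We have shown that $\ell^{-v(F_k)}F_k$ reduces to a nonzero homogeneous element of $\cS^+$ or $\cS^-$. Lemma \ref{inj} therefore gives $v(G(A,B))=v(F_k)$. Corollaries \ref{C5} and \ref{C7} and Theorem \ref{large} complete the proof. \qed

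\section{Concluding Remarks}

Theorems \ref{T1} and \ref{T2} settle the problem of Andrews and Paule for all progressions of prime power modulus and for all progressions with $24B\equiv1\pmod A$. In these cases $G(A,B)=\prod_{\ell^k\|A}G(\ell^k,B)$. This formula does not extend to all pairs $(A,B)$: for every prime $Q\ge7$, Theorem \ref{T4} gives counterexamples in which $A$ has only the prime factors $5$ and $Q$. We have not determined $G(A,B)$ for the remaining pairs, where it depends on the Hecke operators at the other primes dividing $A$.

\begin{thebibliography}{99}

\bibitem{AB} S. Ahlgren and M. Boylan, Arithmetic properties of the partition function, Invent. Math. 153 (2003) 487--502.

\bibitem{AP} G.E. Andrews and P. Paule, MacMahon's partition analysis XIV: Partitions with $n$ copies of $n$, J. Combin. Theory Ser. A 203 (2024).

\bibitem{Choi} D. Choi, Newman's conjecture for the partition function modulo integers relatively prime to 6, arXiv:2612.33236.

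\bibitem{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DY} J.Q.D. Du and O.X.M. Yao, Congruences modulo arbitrary powers of 5 and 7 for Andrews and Paule's partition diamonds with $(n+1)$ copies of $n$, arXiv:2503.00004.

\bibitem{FKO} A. Folsom, Z.A. Kent and K. Ono, $\ell$-adic properties of the partition function (with an appendix by N. Ramsey), Adv. Math. 229 (2012) 1586--1609.

\bibitem{Jo} N. Jochnowitz, A study of the local components of the Hecke algebra mod $l$, Trans. Amer. Math. Soc. 270 (1982) 253--267.

\bibitem{K1} N.M. Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{K2} N.M. Katz, A result on modular forms in characteristic $p$, Lecture Notes in Math. 601, Springer, 1977, 53--61.

\bibitem{KO} I. Kiming and J.B. Olsson, Congruences like Ramanujan's for powers of the partition function, Arch. Math. 59 (1992) 348--360.

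\bibitem{LO} J. Lovejoy and K. Ono, Extension of Ramanujan's congruences for the partition function modulo powers of 5, J. Reine Angew. Math. 542 (2002) 123--132.

\bibitem{Radu} C.-S. Radu, A proof of Subbarao's conjecture, J. Reine Angew. Math. 672 (2012) 161--175.

\bibitem{SS} J.-P. Serre and H.M. Stark, Modular forms of weight $1/2$, Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem{Wang} W. Wang, Divisibility of Fourier coefficients and the $U_p$-operator on weakly holomorphic modular forms, arXiv:2612.46162.

\end{thebibliography}
\end{document}
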